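# Error bounds for the method of steepest descents in terms of the first neglected terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of a truncated asymptotic expansion is commonly estimated by the first few terms omitted. We prove that this rule is correct for every steepest descent integral with rational phase and amplitude, in any number of variables. Away from the Stokes lines, the remainder is at most a constant times the sum of the absolute values of the first $r$ neglected terms. The number $r$ depends only on the dimension and the degrees, and the constant depends in addition only on the angle to the nearest Stokes line. Neither depends on the truncation index, on the size of the asymptotic variable or on the coefficients of the integrand, so the bound survives every coalescence of saddles and poles. We also treat Stokes lines, degenerate saddles, optimal truncation, Laplace's method for convex polynomials, and linear differential systems with coalescing eigenvalues.

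## 1. Introduction and main results

The rule that a divergent series is about as accurate as its first neglected term is older than the definition of an asymptotic expansion. Stieltjes [24] examined it for several classical functions in 1886. It is false in general (see [20, §2.11(i)] for a standard warning), and it has usually been established for one family of functions at a time. A particularly complete case is the large-argument expansion of the modified Bessel function $K_\nu(z)$. For real $\nu$ with $|\nu|<N+\frac12$, Nemes [19] bounded the remainder after $N$ terms by the first neglected term times a factor that is at most the cosecant of the angle to the Stokes line. On that line his factor is of order $N^{1/2}$, which he showed to be best possible. He proposed extending his analysis to the method of steepest descents.

The existing general bounds for that method have a different form. Olver's bounds [22] of 1968 require the supremum of an implicitly defined function along the contour. Berry and Howls [4] expressed the remainder by integrals through the adjacent saddles in 1991, and Howls [16] did so in several variables. Error bounds were derived from such formulae by Boyd [6] in 1993 and by Bennett, Howls, Nemes and Olde Daalhuis [3] in 2018. They contain integrals of absolute values along the adjacent contours. These must be estimated afresh for each integrand, and cancellation can make them much larger than the terms of the series. For a fixed generic differential system, Costin and Kruskal [9] proved that the optimally truncated error is of the order of the least term as the variable tends to infinity, with constants depending on the system.

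The aim of this paper is to prove the rule, uniformly in all parameters, for integrals of $e^{-zf}g$ with rational $f$ and $g$.

We say that a rational function on $\mathbb C^n$ has *degree at most $d$* if it is a quotient of polynomials of degree at most $d$. Let $f$ and $g$ be such functions, with $f$ non-constant. Let $X$ be the set on which their denominators do not vanish, and put $X_s=\{t\in X:f(t)=s\}$. Suppose that $t_0\in X$ is a non-degenerate critical point with $f(t_0)=0$, and let $\gamma(s)\subset X_s$ be its vanishing cycle (for $n=1$, a difference of two points). For small $s$,

$$
y(s)=\int_{\gamma(s)}\frac{g\,dt}{df}=\sum_{k=0}^\infty\frac{a_k}{\Gamma(k+\frac n2)}\,s^{k+\frac n2-1},\tag{1.1}
$$

where $dt=dt_1\wedge\dots\wedge dt_n$ [1, Chs. 10–11]. We call $\theta$ a *Stokes direction* if $y$ cannot be continued analytically along the whole ray $\arg s=\theta$. There are finitely many of these modulo $2\pi$. For polynomials in one variable, they are among the arguments of the values of $f$ at the adjacent saddles.

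For any other $\theta$, any integer $N\ge0$ and $|\arg z+\theta|<\frac\pi2$, we write

$$
I(z)=\int_0^{\infty e^{i\theta}}e^{-zs}y(s)\,ds=\frac1{z^{n/2}}\left(\sum_{k=0}^{N-1}\frac{a_k}{z^k}+R_N(z)\right).\tag{1.2}
$$

When $\arg z=-\theta$, this is the integral of $e^{-zf}g\,dt$ over the steepest descent contour through $t_0$, evaluated one level set at a time. Moving $\theta$ between consecutive Stokes directions continues $I(z)$ analytically. We abbreviate

$$
E_{N,r}(z)=\frac{|a_N|}{|z|^N}+\frac{|a_{N+1}|}{|z|^{N+1}}+\dots+\frac{|a_{N+r-1}|}{|z|^{N+r-1}}.
$$

Our main result is the following.

**Theorem 1.1.** *For any $n$ and $d$, there are positive integers $r$, $c$ and $C$ with the following property. Let $f$, $g$ and $t_0$ be as above, let $0<\delta\le1$, and suppose that $(\theta-\delta,\theta+\delta)$ contains no Stokes direction. Then*

$$
|R_N(z)|\le C\delta^{-c}E_{N,r}(z)\tag{1.3}
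$$

*for every $N\ge0$ and every $z\ne0$ with $\arg z=-\theta$.*

Note that $z$ need not be large and that $N$ is unrestricted. The other saddles and the poles may approach $t_0$, approach each other or escape to infinity. Apart from the angle $\delta$, the right-hand side involves only finitely many derivatives of $f$ and $g$ at $t_0$.

In particular, the range of validity of a saddle point approximation can be read off from its formal corrections. Suppose that $f$, $g$ and $z$ vary in any manner, with bounded degrees and with $\delta$ bounded below. If $a_k/(a_0z^k)\to0$ for $1\le k\le r$, then $I(z)\sim a_0z^{-n/2}$.

In Theorems 1.2–1.5, the constants $r$, $c$ and $C$ again depend only on $n$ and $d$. On the Stokes lines, a power of $N$ is lost.

**Theorem 1.2.** *Suppose that $(\theta_1,\theta_2)$ contains no Stokes direction, and define $I(z)$ by directions in this interval. Then, for $N\geq0$ and $\theta_1\le-\arg z\le\theta_2$,*

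$$
|R_N(z)|\le C\left(\frac1{\theta_2-\theta_1}+\sqrt{N+1}\right)^cE_{N,r}(z).
$$

For convex phases, no information about complex saddles is needed.

**Theorem 1.3.** *Let $f$ and $g$ be polynomials of degree at most $d$. Suppose that $f$ is real and convex on $\mathbb R^n$, with a non-degenerate minimum $f(0)=0$. Then, for all $z>0$ and $N\ge0$,*

$$
\left|z^{n/2}\int_{\mathbb R^n}e^{-zf(t)}g(t)\,dt-\sum_{k=0}^{N-1}\frac{a_k}{z^k}\right|\le C\,E_{N,r}(z).
$$

Let $F$ be the radius of convergence of the series in (1.1), and assume that it is finite. The next theorem shows that $F|z|$ controls optimal truncation, however the saddles are arranged.

**Theorem 1.4.** *Under the assumptions of Theorem 1.1, let $F|z|\ge1$ and $N=\lfloor F|z|\rfloor$. Then*

$$
|R_N(z)|\le C\delta^{-c}(F|z|)^ce^{-F|z|}E_{0,r}(z).
$$

We now remove the assumption on the saddle. Let $\gamma(s)\subset X_s$ be any continuous family of compact $(n-1)$-cycles, defined for small $s\neq0$ and possibly multivalued. We call the integral $y(s)$ in (1.1) a *period*. By the regularity and monodromy theorems [17], it has a convergent expansion

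$$
y(s)=\sum_\beta s^{\beta-1}b_\beta(\log s),\tag{1.4}
$$

with rational exponents $\beta$ and polynomials $b_\beta$. We assume that only positive $\beta$ occur. This holds for every cycle that vanishes at an isolated critical point [1, Ch. 10]. Termwise integration gives $I(z)\sim\sum_\beta z^{-\beta}a_\beta(\log z)$, with polynomials $a_\beta$. For a polynomial $b$, we put

$$
\|b\|_w=\sum_{j\ge0}|b^{(j)}(w)|.
$$

**Theorem 1.5.** *Let $y$ be such a period, and let $\theta$, $\delta$ and $z$ be as in Theorem 1.1. Then, for every real $N\ge0$,*

$$
\Bigl|I(z)-\sum_{\beta<N}\frac{a_\beta(\log z)}{z^\beta}\Bigr|\le C\delta^{-c}\sum_{N\le\beta<N+r}\frac{\|a_\beta\|_{\log z}}{|z|^\beta}.
$$

The same method applies to differential equations. Consider a system of size $n$ and a formal solution of it,

$$
\frac{dY}{dz}=\Bigl(\operatorname{diag}(\lambda_1,\dots,\lambda_n)+\frac Bz\Bigr)Y,\qquad \widehat Y=e^{\lambda z}z^\mu\sum_{k=0}^\infty\frac{v_k}{z^k},\quad v_0\ne0.\tag{1.5}
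$$

The $\lambda_j$ need not be distinct. Bessel's and Kummer's equations can be written in this form.

**Theorem 1.6.** *Let $\|B\|\le H$, let $0<\delta\le1$, and suppose that no non-zero $\lambda-\lambda_j$ has its argument in $(\theta-\delta,\theta+\delta)$. Let $Y$ be the Borel sum of $\widehat Y$ in the direction $\theta$. For any linear form $\ell$, put $a_k=\ell(v_k)$ and*

$$
R_N(z)=e^{-\lambda z}z^{-\mu}\ell(Y(z))-\sum_{k=0}^{N-1}a_kz^{-k}.
$$

*Then (1.3) holds for all $N\ge0$ and $\arg z=-\theta$, with $r$, $c$ and $C$ depending only on $n$ and $H$.*

All of these results come from an explicit inequality for convergent series. Let $m,q\ge1$ be integers, let $A\ge1$, and write $D=d/ds$. We say that

$$
L=D^m+p_1(s)D^{m-1}+\dots+p_m(s)
$$

is of *type $(m,q,A)$* if its coefficients are holomorphic outside a set $Z=\{0,\zeta_1,\dots,\zeta_q\}$ of $q+1$ points and satisfy

$$
|p_k(s)|\le\Bigl(\frac A{\rho(s)}\Bigr)^k,\qquad\rho(s)=\operatorname{dist}(s,Z).\tag{1.6}
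$$

Such an operator is Fuchsian. Near the origin, each solution therefore has an expansion $\sum_\alpha y_\alpha$, where $y_\alpha(s)=s^\alpha c_\alpha(\log s)$ and $c_\alpha$ is a polynomial of degree less than $m$. For real $\alpha$, we put $\tau_\alpha(s)=|s|^\alpha\|c_\alpha\|_{\log s}$. This equals $|y_\alpha(s)|$ when there are no logarithms.

**Theorem 1.7.** *Let $L$ be of type $(m,q,A)$, and let $y=\sum y_\alpha$ be a solution of $Ly=0$ with real exponents. Suppose that $y$ continues analytically to the sector $|\arg s-\theta|<\delta$, where $0<\delta\le1$. Then, for every real $N\ge11mA$ and on the whole ray $\arg s=\theta$,*

$$
\Bigl|y(s)-\sum_{\alpha<N}y_\alpha(s)\Bigr|\le\Bigl(\frac{50q}\delta\Bigr)^{6mqA}\sum_{N\le\alpha<N+mq}\tau_\alpha(s).
$$

We shall show that periods satisfy equations whose type is bounded in terms of $n$ and $d$. For polynomials in one variable this bound is explicit, but too large for numerical use. In general it comes from o-minimality, and we do not compute it.

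Our last theorem describes a class in which the bound of [19] holds in its sharp form. It uses Dingle's basic terminant

$$
\Lambda_p(w)=\frac1{\Gamma(p)}\int_0^\infty\frac{x^{p-1}e^{-x}}{1+x/w}\,dx,
$$

defined for $|\arg w|<\pi$ and elsewhere by analytic continuation.

**Theorem 1.8.** *Let $n=1$ and $g=1$. Let $f$ be a real polynomial of degree at least $3$ whose critical points are all real, with $f''(t_0)>0$. Then $(-2\pi,0)$ contains no Stokes direction, and the corresponding remainder satisfies*

$$
|R_N(z)|\le\frac{|a_N|}{|z|^N}\sup_{x\ge1}\bigl|\Lambda_{N+\frac32}(Fxze^{-\pi i})\bigr|,\qquad|\arg z-\pi|<\tfrac{3\pi}2.
$$

*In particular, the error does not exceed the first neglected term when $\frac\pi2\le\arg z\le\frac{3\pi}2$.*

Several ideas in the proofs have earlier sources. Substituting a truncated series into a differential equation is Olver's method [21], and Mezzarobba [18] used it for convergent series, with constants depending on the operator. The domination of Taylor coefficients by the first few of them goes back to Biernacki's work on multivalent functions; see [23] and [2]. Our estimate (1.6) for periods is a form of the boundedness of Picard–Fuchs operators found by Grigoriev [11] and by Binyamini, Novikov and Yakovenko [5]. We include a proof that covers all degenerate parameter values. The new step is Theorem 1.7, in which the constant is independent of $N$, of $|s|$ and of the moduli of the singular points.

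Section 2 contains the proof of Theorem 1.7. In Section 3, we bound the types of the relevant differential equations. The remaining theorems are proved in Section 4, and their sharpness is discussed in Section 5.

## 2. Proof of the bound for convergent series

In this section, we prove Theorem 1.7. We write $p=mq$, $M=mqA$, $x=|s|$ and

$$
T(s)=y(s)-\sum_{\alpha<N}y_\alpha(s).
$$

The symbol $\sum'$ denotes summation over $N\le\alpha<N+p$. Taylor's formula gives

$$
\|b\|_{w'}\le e^{|w'-w|}\|b\|_w,\tag{2.1}
$$

and consequently

$$
\tau_\alpha(vs)\le v^{\alpha-1}\tau_\alpha(s)\qquad(0<v\le1).\tag{2.2}
$$

We first work on a ray from the origin that contains none of the $\zeta_j$. Every solution can be continued along it, and the two lemmas below do not use the assumption on the sector. On this ray, let

$$
\varepsilon=\frac12\min_j\left|\frac s{|s|}-\frac{\zeta_j}{|\zeta_j|}\right|\in(0,1].
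$$

If $\eta$ is the angle between $s$ and $\zeta_j$, then $|s-\zeta_j|^2=(x-|\zeta_j|)^2+4x|\zeta_j|\sin^2\frac\eta2$. Hence

$$
|s-\zeta_j|\ge\varepsilon(x+|\zeta_j|),\qquad\varepsilon x\le\rho(s)\le x.\tag{2.3}
$$

**Lemma 2.1.** *On this ray, for $N\ge11mA$,*

$$
|LT(s)|\le2p\,\varepsilon^{-p}x^{-m}{\sum}'(\alpha+1)^m\tau_\alpha(s).
$$

*Proof.* Put

$$
Q(s)=\prod_{j=1}^q\Bigl(1-\frac s{\zeta_j}\Bigr)^m,\qquad Q^*(x)=\prod_{j=1}^q\Bigl(1+\frac x{|\zeta_j|}\Bigr)^m,\qquad P_k(s)=Q(s)s^kp_k(s),
$$

where $p_0=1$. We claim that $|P_k(s)|\le A^kQ^*(|s|)$ for all $s\notin Z$. If the point of $Z$ nearest to $s$ is the origin, this is immediate from (1.6). If it is $\zeta_j$, we apply the relation

$$
\Bigl|1-\frac s{\zeta_j}\Bigr|\frac{|s|}{\rho(s)}=\frac{|s|}{|\zeta_j|}
$$

to $k$ of the $m$ corresponding factors of $Q$. Thus $P_k(s)=\sum_lP_{k,l}s^l$ is a polynomial of degree at most $p$, and Cauchy's inequality gives

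$$
|P_{k,l}|x^l\le A^kQ^*(x)\qquad(x>0).\tag{2.4}
$$

Near the origin,

$$
Qs^mLT=\sum_{\alpha\ge N}\sum_{k,l}P_{k,l}\,s^{l+m-k}D^{m-k}y_\alpha.\tag{2.5}
$$

Each summand is $s^{\alpha+l}$ times a polynomial in $\log s$. Since $Ly=0$, the left-hand side also equals $-Qs^mL\sum_{\alpha<N}y_\alpha$, which contains only exponents smaller than $N+p$. The summands with $\alpha+l\ge N+p$ therefore cancel. What remains is a finite sum in which $\alpha<N+p$ and $l<p$. In this form, (2.5) holds on the whole ray by analytic continuation.

For $j\le m$, we have

$$
s^jD^jy_\alpha=s^\alpha\prod_{i=0}^{j-1}\Bigl(\alpha-i+\frac d{dw}\Bigr)c_\alpha(w)\Big|_{w=\log s},
$$

so $|s^jD^jy_\alpha|\le(\alpha+1)^j\tau_\alpha$ when $\alpha\geq N$. Using (2.4) and $A\le\frac12(\alpha+1)$, we obtain

$$
|Qs^mLT|\le pQ^*(x){\sum}'\sum_{k=0}^mA^k(\alpha+1)^{m-k}\tau_\alpha\le2pQ^*(x){\sum}'(\alpha+1)^m\tau_\alpha.
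$$

Finally, $|Q(s)|\ge\varepsilon^pQ^*(x)$ by (2.3). $\square$

**Lemma 2.2.** *On the same ray, for $N\ge11mA$,*

$$
|T(s)|\le\Bigl(\frac5{2\varepsilon}\Bigr)^{6M}{\sum}'\tau_\alpha(s).
$$

*Proof.* Consider the locally Lipschitz function

$$
U(x)=\max_{0\le k<m}\Bigl(\frac{\rho(s)}A\Bigr)^k|T^{(k)}(s)|.
$$

We have $|d\rho/dx|\le1$, and (1.6) gives $|T^{(m)}|\le|LT|+m(A/\rho)^mU$. Hence, almost everywhere,

$$
U'\le\frac{m-1+mA}\rho U+\Bigl(\frac\rho A\Bigr)^{m-1}|LT|\le\frac{2mA}\rho U+\Bigl(\frac xA\Bigr)^{m-1}|LT|.\tag{2.6}
$$

If $x\notin[\frac12|\zeta_j|,2|\zeta_j|]$, then $|s-\zeta_j|\ge x/2$. On that interval, we have $|s-\zeta_j|\ge\max(|x-|\zeta_j||,\varepsilon|\zeta_j|)$, so the integral of $1/|s-\zeta_j|$ over it is at most $2\log(e/\varepsilon)$. Therefore

$$
\exp\left(\int_{x_1}^{x_2}\frac{2mA}\rho\,dx\right)\le\Bigl(\frac e\varepsilon\Bigr)^{4M}\Bigl(\frac{x_2}{x_1}\Bigr)^{4mA}\qquad(0<x_1<x_2).
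$$

As $x\to0$, we have $U(x)=\mathcal O(x^{N-1})$, and $N-1>4mA$. We may thus integrate (2.6) from the origin with no initial term. By Lemma 2.1 and (2.2),

$$
U(x)\le\frac{2p}{\varepsilon^pA^{m-1}}\Bigl(\frac e\varepsilon\Bigr)^{4M}{\sum}'\frac{(\alpha+1)^m}{\alpha-1-4mA}\,\tau_\alpha(s).
$$

By (2.3), $|T^{(m-1)}(s)|\le(A/(\varepsilon x))^{m-1}U(x)$. We integrate this bound $m-1$ times from the origin. According to (2.2), the integral of $x^{-j}\tau_\alpha$ is at most $x^{1-j}\tau_\alpha/(\alpha-j)$. This yields

$$
|T(s)|\le\frac{2p}{\varepsilon^{p+m-1}}\Bigl(\frac e\varepsilon\Bigr)^{4M}{\sum}'\frac{(\alpha+1)^m\,\tau_\alpha(s)}{(\alpha-1-4mA)\prod_{j=1}^{m-1}(\alpha-j)}.
$$

Since $\alpha\ge11mA$, each of the $m$ factors in the last denominator is at least $\frac12(\alpha+1)$. The dependence on $\alpha$ therefore disappears from the coefficient. As $p,m\le M$ and $2p\le2^p$, the coefficient is at most $(4e^4)^M\varepsilon^{-6M}$, and $4e^4<(5/2)^6$. $\square$

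We can now complete the proof of Theorem 1.7. The ray $\arg s=\theta$ may pass through or near points of $Z$ at which $y$ is regular, so we enclose it between two better rays.

The arguments of the $\zeta_j$ divide $(\theta,\theta+\delta)$ into at most $q+1$ intervals. Let $\theta_+$ be the midpoint of the longest, and choose $\theta_-\in(\theta-\delta,\theta)$ in the same way. On the rays $\arg s=\theta_\pm$, we have $\varepsilon\ge\sin\frac\delta{4q+4}\ge\frac\delta{10q}$.

Fix $s_0$ with $\arg s_0=\theta$, and put $v=s/s_0$. In the sector between the two rays, $|1+v|\ge\max(1,|v|)$. Hence (2.1) gives

$$
\tau_\alpha(s)\le e\,|v|^{N-1}|1+v|^{p+2}\tau_\alpha(s_0)\qquad(N\le\alpha<N+p).
$$

By Lemma 2.2, the function $T(s)v^{1-N}(1+v)^{-p-2}$ is bounded on both rays by $e(25q/\delta)^{6M}\sum'\tau_\alpha(s_0)$. It is holomorphic in the sector and tends to zero at the origin. It has at most polynomial growth, because infinity is a regular singular point. By the Phragmén–Lindelöf principle, the same bound holds at $s_0$. Since $2^{p+2}e\le2^{6M}$, Theorem 1.7 follows.

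## 3. Proof of the uniform estimates for the differential equations

In this section, we verify (1.6) for the equations that we need. A holomorphic function will be called *$P$-valent* if it is constant or takes each value at most $P$ times, counted with multiplicity. By Proposition A.1, it is enough to bound the valency of certain Wronskians and the number of singular points.

We use the following known results.

1. A morphism of complex algebraic varieties is a locally trivial topological fibration over a dense Zariski open subset of its target [25, Cor. 5.1].
2. The target of a continuous semialgebraic map has a finite partition into semialgebraic sets, over each of which the map is semialgebraically trivial [12].
3. The homology of a semialgebraic set has a finite basis of compact semialgebraic cycles. Integrals of smooth forms over compact semialgebraic chains converge absolutely and obey Stokes' theorem [14].
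4. If $h(\xi,x)$ is semialgebraic and integrable in $x$ for each $\xi$, then $\int h(\xi,x)\,dx$ is definable in the structure $\mathbb R_{\mathrm{an,exp}}$ [8], [15].
5. This structure contains the restrictions of real-analytic functions to compact semialgebraic sets, is closed under differentiation, and is o-minimal [10]. In particular, the number of connected components, and hence of isolated points, is bounded in any definable family of sets.

**Proposition 3.1.** *Every non-zero period associated with rational functions of degree at most $d$ on $\mathbb C^n$ satisfies an equation of type $(m,q,A)$, where $m$, $q$ and $A$ are bounded in terms of $n$ and $d$.*

*Proof.* In this proof, "bounded" means bounded in terms of $n$ and $d$. Let $\xi$ be the vector of coefficients of the numerators and denominators of $f$ and $g$. It ranges over a Zariski open subset $\Xi$ of an affine space. Consider the morphism $\Phi(\xi,t)=(\xi,f(t))$, defined for $t\in X$, with target $\Xi\times\mathbb C$.

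Let $\Xi'\subset\Xi$ be an irreducible subvariety, and apply (1) over $\Xi'\times\mathbb C$. For $\xi$ outside a proper closed subset of $\Xi'$, the exceptional set meets $\{\xi\}\times\mathbb C$ in a uniformly bounded number of points. Induction on the dimension now gives, for every $\xi\in\Xi$, a set $\Sigma$ of bounded cardinality outside which $f:X\to\mathbb C$ is a locally trivial fibration. We add to $\Sigma$ the origin and the critical values of $f$. The latter form a semialgebraic family of finite sets, so their number is bounded too.

On $\mathbb C\setminus\Sigma$, the integrals of $g\,dt/df$ over locally constant classes in $H_{n-1}(X_s;\mathbb C)$ form a space $V$ of multivalued holomorphic functions. This space is invariant under monodromy, and its dimension $m$ is bounded by (2) and (3). For a basis $y_1,\dots,y_m$, let $W_k$ be the Wronskian of $y_1,\dots,y_k$. The monic operator

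$$
Lu=W(y_1,\dots,y_m,u)/W_m
$$

has single-valued coefficients. They are holomorphic outside the set $Z$ consisting of $\Sigma$ and the zeros of $W_m$. These zeros do not depend on the branch or on the basis.

For $s_0\notin\Sigma$, let

$$
\Omega(s_0)=\mathbb C\setminus\bigcup_{\zeta\in\Sigma}\{s_0+x(\zeta-s_0):x\ge1\}.
$$

We claim that each $W_k$ is $P$-valent on this simply connected domain, with $P$ bounded.

Apply (2) to $\Phi$ over the set of pairs $(\xi,s)$ for which $s$ is not a critical value, and let $S_i$ be the resulting pieces. On each piece, transport a semialgebraic basis of the homology of one fibre by the trivialization. By (3) and (4), the integrals $\pi_{i,1},\dots,\pi_{i,b_i}$ of $g\,dt/df$ over these cycles are definable functions of $(\xi,s)\in S_i$.

The Wronskian in $s$ of $k$ linear combinations of these functions is definable jointly in $\xi$, $s$ and the coefficients of the combinations. By (5), the number of isolated points $s$ at which it takes any given value is bounded, say by $P_0$.

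Let $U_i$ be the interior of $\{s:(\xi,s)\in S_i\}$. These sets cover $\mathbb C$ up to a null set. The sets $U_i\cap\Omega(s_0)$ are semialgebraic of bounded complexity, so the total number $P_1$ of their components is bounded. On each component, the transported cycles define locally constant homology classes. Hence each $y_j$ is there a linear combination of the $\pi_{i,l}$ with constant coefficients.

Suppose that $W_k$ is non-constant and takes some value at least $\nu$ times in $\Omega(s_0)$, counted with multiplicity. Then it takes almost every nearby value at $\nu$ or more distinct points of $\bigcup_iU_i$. Thus $\nu\le P_0P_1$, which proves the claim.

The zeros of $W_m$ are countable, so $s_0$ can be chosen such that all of them lie in $\Omega(s_0)$. There are therefore at most $P$ of them, and $Z$ has bounded cardinality. For any $s_0\notin Z$, the disc $|s-s_0|<\rho(s_0)$ lies in $\Omega(s_0)$. Proposition A.1 now gives (1.6) with $A=32mP(mP+1)$. If $Z=\{0\}$, we add one arbitrary point to $Z$, which preserves (1.6). $\square$

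**Proposition 3.2.** *Let $u$ solve the system*

$$
u'=Gu,\qquad G(s)=\operatorname{diag}\Bigl(\frac1{s-\sigma_1},\dots,\frac1{s-\sigma_n}\Bigr)B_1,\qquad\|B_1\|\le2H,
$$

*where the $\sigma_j$ are arbitrary, and let $\ell$ be a non-zero linear form. Then $\ell(u)$ satisfies an equation whose type is bounded in terms of $n$ and $H$.*

*Proof.* Define rational row vectors by $\ell_0=\ell$ and $\ell_{j+1}=\ell_j'+\ell_jG$, so that $D^j\ell(u)=\ell_ju$. Let $m\le n$ be the first index for which $\ell_m$ depends on its predecessors over $\mathbb C(s)$. The dependence gives a monic operator $L$ of order $m$. Its solutions are exactly the functions $\ell(u)$, because $\ell_0,\dots,\ell_{m-1}$ are independent at a generic point. By Cramer's rule, the degrees of its coefficients are bounded in terms of $n$. Let $Z$ consist of their poles, the $\sigma_j$ and the points $0$ and $1$.

For $s_0\notin Z$, substitute $s=s_0+\rho(s_0)x$. The system becomes

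$$
\frac{du}{dx}=\operatorname{diag}\Bigl(\frac{w_j}{1+w_jx}\Bigr)B_1u,\qquad w_j=\frac{\rho(s_0)}{s_0-\sigma_j},\quad|w_j|\le1.
$$

Valency is unaffected by constant factors, so we may assume that $\ell$ and the initial vectors of solutions $u_1,\dots,u_m$ have norm at most $1$. The Wronskian of $\ell(u_1),\dots,\ell(u_k)$ is analytic in $x$, $w$, $B_1$, $\ell$ and the initial vectors, in a neighbourhood of the compact set defined by these bounds and $|x|\le\frac12$. By (5), its valency in $|x|<\frac12$ is bounded in terms of $n$ and $H$. It remains to apply Proposition A.1 in the disc of radius $\frac12\rho(s_0)$. $\square$

## 4. Proof of the error bounds

In this section, we prove Theorems 1.1–1.6 and 1.8. The following lemma transfers Theorem 1.7 to the Laplace integral.

**Lemma 4.1.** *Let $y$ have an expansion (1.4) with positive exponents $\beta$, and satisfy an equation of type $(m,q,A)$. Suppose that $y$ is holomorphic in $|\arg s-\theta|<\delta\le1$, and let $\varphi=\arg z+\theta\in(-\frac\pi2,\frac\pi2)$. Then, for all real $N\ge0$,*

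$$
\Bigl|I(z)-\sum_{\beta<N}\frac{a_\beta(\log z)}{z^\beta}\Bigr|\le\frac{C\delta^{-c}}{(\cos\varphi)^{N+r+1}}\sum_{N\le\beta<N+r}\frac{\|a_\beta\|_{\log z}}{|z|^\beta},\tag{4.1}
$$

*where $r=\lceil11mA\rceil+1+mq$, $c=6mqA$ and $C=15\cdot2^m(50q)^c$.*

*Proof.* Let $\beta\ge2$, and consider the probability measure $d\nu=e^{-x}x^{\beta-1}dx/\Gamma(\beta)$ on $(0,\infty)$. It satisfies

$$
\int e^{|\log(x/\beta)|}\,d\nu\le\int\Bigl(\frac x\beta+\frac\beta x\Bigr)d\nu=1+\frac\beta{\beta-1}\le3.\tag{4.2}
$$

Put $b(w)=b_\beta(\log\beta-w)$. Then

$$
a_\beta(w)=\Gamma(\beta)\int b\bigl(w-\log(x/\beta)\bigr)\,d\nu=\Gamma(\beta)\,(b+Jb)(w),
$$

where $J$ is a differential operator with constant coefficients and no constant term. Taylor's formula and (4.2) show that $J$ has norm at most $2$ with respect to $\|\cdot\|_w$. Moreover, $J^m=0$ on polynomials of degree less than $m$. Inverting $1+J$, we find that

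$$
\Gamma(\beta)\|b\|_w\le2^m\|a_\beta\|_w.\tag{4.3}
$$

On the ray $\arg s=\theta$, substitute $|s|=x/(|z|\cos\varphi)$, so that $\log s=\log x-\log z+i\varphi-\log\cos\varphi$. From (2.1), (4.2) and (4.3),

$$
\int_0^{\infty e^{i\theta}}|e^{-zs}|\,|s|^{\beta-1}\|b_\beta\|_{\log s}\,|ds|\le\frac{3e^{\pi/2}2^m}{(\cos\varphi)^{\beta+1}}\frac{\|a_\beta\|_{\log z}}{|z|^\beta},
$$

and $3e^{\pi/2}<15$.

The remainder in (4.1) is the Laplace transform of the corresponding remainder of (1.4). If $N\ge N_0=11mA+1$, Theorem 1.7 therefore gives (4.1), and only the terms with $\beta<N+mq$ are needed. If $N<N_0$, we add the terms with $N\le\beta<N_0$ to the bound for $N_0$. $\square$

Theorem 1.5 follows from Proposition 3.1 and Lemma 4.1 with $\varphi=0$. Theorem 1.1 is the special case in which $\beta=k+\frac n2$ and there are no logarithms.

To prove Theorem 1.2, let $\delta=\min\bigl(\frac12(\theta_2-\theta_1),(N+1)^{-1/2}\bigr)$. Choose $\theta\in[\theta_1+\delta,\theta_2-\delta]$ with $|\arg z+\theta|\le\delta$, and apply (4.1) with $N+\frac n2$ in place of $N$. Since $\sec\varphi\le e^{\varphi^2}$ for $|\varphi|\le1$, the power of the cosine contributes at most $e^{n/2+r+1}$.

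We continue with Theorem 1.3. The integral has the form (1.2) with $\theta=0$ and

$$
y(s)=\frac d{ds}\int_{f<s}g\,dt=\int_{S^{n-1}}g(\varrho\omega)\,\varrho^{n-1}\frac{\partial\varrho}{\partial s}\,d\omega,
$$

where $\varrho=\varrho(s,\omega)>0$ solves $f(\varrho\omega)=s$. Fix $s_0>0$, and put $\psi(v)=f(v\varrho(s_0,\omega)\omega)/s_0$. By convexity, $0\le\psi\le1$ on $[0,1]$, $\psi(1)=1$ and $\psi'(1)\ge1$.

The polynomials of degree at most $d$ with these properties form a compact set (compare [7]). The inverse of $\psi$ near $1$ is therefore holomorphic and bounded in a disc $|w-1|<\delta_0$, where $\delta_0\in(0,1)$ depends only on $d$, and it varies continuously with $\psi$. Hence $y$ is holomorphic in $|s-s_0|<\delta_0s_0$ for every $s_0>0$. These discs cover the sector $|\arg s|<\delta_0$, and Theorem 1.1 applies with $\delta=\delta_0$.

We turn to Theorem 1.4. Here $C_j$ and $c_j$ denote integers depending only on $n$ and $d$. Write

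$$
h(s)=s^{1-n/2}y(s)=\sum_kh_ks^k,\qquad K=\sum_{k<r}|h_k|F^k.
$$

We take $r$ at least as large as in Lemma 4.1. Lemma 2.2 with $N=11mA$ then shows that $|h(s)|\le C_1K\varepsilon^{-c_1}$ for $0<|s|<F$. For $x<F$, the function

$$
h(s)\prod_{j=1}^q\Bigl(\frac s{2x}-\frac{\zeta_j}{2|\zeta_j|}\Bigr)^{c_1}
$$

is thus bounded by $C_1K$ on the circle $|s|=x$, and so also inside it. Letting $x\to F$, we obtain $|h(s)|\le C_2K(1-|s|/F)^{-c_2}$. Cauchy's inequality on $|s|=Fk/(k+1)$ gives

$$
|a_k|\le C_3K\,k^{c_2}\,\Gamma(k+\tfrac n2)F^{-k}\qquad(k\ge1).
$$

For $N=\lfloor F|z|\rfloor$, Stirling's formula now yields $E_{N,r}(z)\le C_4K(F|z|)^{c_3}e^{-F|z|}$. Also, $K\le2(F|z|)^rE_{0,r}(z)$. Together with Theorem 1.1, this proves Theorem 1.4 after enlarging $c$ and $C$.

Consider next Theorem 1.6, and put $\Delta=\operatorname{diag}(\lambda_j-\lambda)$. The first two relations obtained from (1.5) are $\Delta v_0=0$ and $\Delta v_1=(\mu-B)v_0$. Since $\Delta$ is diagonal, $\Delta v_1$ is orthogonal to $v_0$, whence $|\mu|\le H$.

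The series $u(s)=\sum v_ks^k/k!$ satisfies $(s+\Delta)u'=(\mu-B)u$. It converges, because this system has only a simple pole at the origin. Its sum continues to the sector $|\arg s-\theta|<\delta$, and

$$
Y(z)=e^{\lambda z}z^{\mu+1}\int_0^{\infty e^{i\theta}}e^{-zs}u(s)\,ds.
$$

The theorem follows by applying Proposition 3.2 and Lemma 4.1 to $\ell(u)$.

We close this section with Theorem 1.8. We may take $t_0=0$. Let $t(u)$ be the solution of $f(t)=u^2$ with $t(0)=0$ and $t'(0)>0$. As all critical values are real, $t(u)$ continues along every ray in the open first and second quadrants, and it is not real there.

The curve $t(iv)$, $v>0$, enters the upper half-plane, and $f$ is real and strictly decreasing along it. If it returned to the real axis, it would enclose, together with a real segment, a region on whose boundary $\Im f=0$. This is impossible. The curve therefore meets no critical point and continues for all $v>0$.

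Thus $t(u)$ maps the upper half-plane into itself, and it is real and analytic near $u=0$. Nevanlinna's representation gives

$$
t(u)=\int\frac u{1-xu}\,d\kappa(x),
$$

with a finite positive measure $\kappa$ of compact support on $\mathbb R$. There is no mass at $0$, since $t(u)=o(u)$ at infinity. Now

$$
y(s)=\frac d{ds}\bigl(t(\sqrt s)-t(-\sqrt s)\bigr)=\frac d{ds}\int\frac{2\sqrt s}{1-x^2s}\,d\kappa(x).
$$

Hence $(-2\pi,0)$ contains no Stokes direction, and $x^2\le1/F$ on the support of $\kappa$. We integrate by parts in (1.2) and expand $1/(1-x^2s)$ to $N$ terms, which gives

$$
a_N=2\Gamma(N+\tfrac32)\int x^{2N}d\kappa(x),\qquad R_N(z)=\frac{2\Gamma(N+\frac32)}{z^N}\int x^{2N}\Lambda_{N+\frac32}\Bigl(\frac{ze^{-\pi i}}{x^2}\Bigr)d\kappa(x).
$$

This holds first for $0<\arg z<2\pi$, and then for $|\arg z-\pi|<\frac{3\pi}2$ by analytic continuation. The stated bound follows. The last assertion holds because $|\Lambda_p(w)|\le1$ for $|\arg w|\le\frac\pi2$.

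## 5. Discussion

We have bounded the remainder of a steepest descent expansion by a fixed number of neglected terms. Conversely, $|a_kz^{-k}|\le|R_k(z)|+|R_{k+1}(z)|$, so that

$$
E_{N,r}(z)\le2\sum_{k=N}^{N+r}|R_k(z)|.
$$

Away from the Stokes lines, the terms and the errors therefore control each other over a bounded range of indices.

A single term does not suffice in Theorem 1.1, and $r$ must grow with the degree. For $f=t^2$ and $g=t^{2j}$, the first $j$ terms vanish although $R_0(z)\ne0$.

The dependence on $\delta$ is also necessary, even for fixed $N$ and $z>0$. Take

$$
f(t)=t^2,\qquad g(t)=\frac1{t-1-i\eta}+\frac1{t+1-i\eta},\qquad\theta=0,
$$

with small $\eta>0$. The Stokes directions nearest to $0$ are $\pm2\arctan\eta$. As $\eta\to0$, the function $g$ becomes odd, so each $a_k$ is $\mathcal O(\eta)$. On the other hand, Plemelj's formula shows that $I(z)\to2\pi ie^{-z}$. Hence a negative power of $\delta$ must appear in Theorem 1.1, and a negative power of $\theta_2-\theta_1$ in Theorem 1.2. A positive power of $N$ is needed in Theorem 1.2 already for $K_0(z)$, by [19, §5].

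In this example, the term missed by the series is the contribution of a pole. When all contributions are kept, no parameter values need to be excluded. For instance, let $f$ and $g$ be polynomials in one variable, and let the contour join two valleys of $e^{-zf}$. The differences of the critical values determine at most $d^2$ directions. For any $z$ and $N$, there is thus a $\theta$ within $(N+1)^{-1/2}$ of $-\arg z$ whose distance from all these directions is at least $(N+1)^{-1/2}/(d^2+1)$.

Decompose the contour into steepest descent contours for this $\theta$, and apply (4.1) to each of them. The total error is then at most $C(N+1)^{c/2}$ times the sum of the absolute values of the first neglected terms of the contributing series, with $C$ and $c$ depending only on $d$.

Two questions remain open. The first is to find constants small enough for numerical work; Theorem 1.8 suggests that the true values are often far smaller than ours. The second concerns phases containing logarithms, such as that of the gamma function. They have infinitely many critical values, and our proof does not cover them.

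## Appendix A. Bounds for the coefficients of a differential equation

**Proposition A.1.** *Let $L=D^m+p_1D^{m-1}+\dots+p_m$ have holomorphic coefficients in the disc $|s-s_0|<R$, and let $y_1,\dots,y_m$ be a basis of its solutions. Suppose that each Wronskian $W_k=W(y_1,\dots,y_k)$ is $P$-valent in this disc, where $P\ge1$. Then*

$$
|p_k(s_0)|\le\Bigl(\frac{32mP(mP+1)}R\Bigr)^k.
$$

*Proof.* If $W$ is $P$-valent and has no zeros in a disc of radius $h$, then $|W'/W|\le4P/h$ at the centre [13, Theorem 5.1].

The $W_k$ have at most $mP$ zeros altogether. Put $h=R/(4mP+4)$. There is a circle about $s_0$ whose distance from these zeros and from the boundary of the disc is at least $2h$. Let $s_1$ lie on this circle. The Frobenius factorization of $L$ is

$$
L=(D-\omega_m)\cdots(D-\omega_1),\qquad\omega_k=\frac{W_k'}{W_k}-\frac{W_{k-1}'}{W_{k-1}},\quad W_0=1.
$$

We have $|\omega_k|\le8P/h$ for $|s-s_1|\le h$. The Taylor series of $\omega_k(s_1+x)$ is therefore majorized by that of $8P/(h-x)$. Hence the coefficients of $L$ are majorized by those of

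$$
\Bigl(\frac d{dx}+\frac{8P}{h-x}\Bigr)^m=(h-x)^{8P}\frac{d^m}{dx^m}(h-x)^{-8P}.
$$

Setting $x=0$, we find that

$$
|p_k(s_1)|\le\binom mk\frac{8P(8P+1)\cdots(8P+k-1)}{h^k}\le\Bigl(\frac{8mP}h\Bigr)^k.
$$

The maximum principle gives the same bound at $s_0$. $\square$

## Appendix B. Explicit constants in one variable

Let $n=1$, and let $f$ and $g$ be polynomials of degree at most $d$. The space $V$ in Proposition 3.1 is spanned by the functions $g(t_i)/f'(t_i)$, where the $t_i(s)$ are the roots of $f(t)=s$. Thus $m\le d$, and we choose a basis from these functions.

Since $dt_i/ds=1/f'(t_i)$, the Wronskian $W_k$ is a quotient of two polynomials in $t_1,\dots,t_k$, with denominator $\prod_if'(t_i)^{2k-1}$. Both have degree at most $2d^2$ in each variable. On the compact Riemann surface of the splitting field of $f(t)-s$, each $t_i$ has degree at most $(d-1)!$. Hence $W_k$ has degree at most $2d^2\,d!$ on that surface.

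We may therefore use the upper bounds

$$
m\le d,\qquad P=2d^2\,d!,\qquad q\le d+P,\qquad A=32dP(dP+1).
$$

Lemma 4.1 then gives explicit values of $r$, $c$ and $C$ in Theorems 1.1 and 1.5.
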